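\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\T{\mathcal{T}}
\def\E{\mathbb{E}}
\def\eps{\epsilon}
\newcommand{\prob}[1]{{\sf Pr}\left(#1\right)}

\begin{document}

\title{\Large Random Hitting Sets and Induced Trees in Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A copy of a graph $H$ in a graph $G$ is induced if its vertices span no further edges of $G$. Dragani\'c, and Cooley, Dragani\'c, Kang and Sudakov, conjectured that for $C/n\le p\le 0.99$ the random graph $G_{n,p}$ contains, with high probability, an induced copy of any given bounded-degree tree on $(2-\eps)\log_q(np)$ vertices, where $q=1/(1-p)$. We prove this conjecture. In fact all such trees appear simultaneously, and their degrees may be a small power of $np$. We also show that the largest $k$ for which $G_{n,p}$ contains all $k$-vertex forests of maximum degree $\Delta$ as induced subgraphs is $2\log_q\big(np/(\Delta+\ln np)\big)+O(1/p)$. The proof treats the copies of $H$ as a hitting set problem and compares hitting them by random pairs with hitting them by random vertices. The outcome is an inequality valid for every $k$-vertex graph $H$: an induced copy of $H$ in $G_{n,p}$ is at least as likely as an ordinary copy inside a random vertex set of density $(1-p)^{(k-1)/2}$. As a second application, we obtain an asymptotically optimal bound for induced copies of arbitrary graphs of bounded degree.
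\end{abstract}

\section{Introduction}

In the Induced Subgraph problem, the input consists of a pattern graph $H$ and a host graph $G$, and the question is whether some set of vertices of $G$ spans exactly a copy of $H$. We study this question when the host is the random graph $G_{n,p}$ and the pattern is as large as possible. Throughout, $q=1/(1-p)$. If $np$ is large, then the largest independent set in $G_{n,p}$ has about $2\log_q(np)$ vertices \cite{frieze}, and so does the largest induced tree \cite{erdos-palka,delavega}. The latter result gives no control over the shape of the tree.

Dragani\'c \cite[Conjecture 1]{draganic} and Cooley, Dragani\'c, Kang and Sudakov \cite[Conjecture 5.1]{cdks} conjectured that the shape can be prescribed. In the formulation of \cite{cdks}, for every $\Delta\ge2$ and $\eps>0$ there should be a constant $C$ such that, for $C/n<p<0.99$, any given tree with $(2-\eps)\log_q(np)$ vertices and maximum degree $\Delta$ is an induced subgraph of $G_{n,p}$ with high probability. The conjecture is restated in \cite{girao-hurley}. In this paper we prove it.

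The difficulty lies in the range below $p\approx n^{-1/2}$, where the second moment method gives only an exponentially small probability of success. Frieze \cite{frieze} overcame this for independent sets by using a concentration inequality, at the price of losing a small fraction of the vertices. Such a loss is harmless for an independent set or a matching. A tree, however, falls into many pieces, and these have to be reconnected in exactly the prescribed way.

We avoid the loss by a comparison that can be phrased in the \emph{implicit hitting set} language of Chandrasekaran, Karp, Moreno-Centeno and Vempala \cite{ckmv}. There, an exponentially large collection of sets is accessed through an oracle, which answers a proposed hitting set with a set that it misses. They apply this to the cycles of $G_{n,p}$, and they build a large induced tree by growing a breadth-first tree and then solving an independent set problem on unexposed edges. As in their work, we separate growing a tree from enforcing independence, and we borrow their term ``oracle'' for the tree-growing step. Our collection consists of the vertex sets of all copies of $H$, induced or not, and our aim is to show that it is \emph{hard} to hit.

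The argument has three steps. (1) If there is no induced copy of $H$, then every copy is spoiled by an unwanted edge. We show that the unwanted edges may be taken from an independent random graph. (2) We show that random pairs are less likely to hit all the copies than random vertices of a suitable density. (3) We give an oracle which answers the random set of vertices by growing a tree that avoids it. Steps (1) and (2) are exact inequalities and hold for every $H$. Step (3) no longer involves induced subgraphs, so classical tree embedding methods apply.

\subsection{Hitting by Elements and by Pairs}

Let $\T$ be a collection of $k$-element subsets of a finite ground set $U$. A set $S\subseteq U$ \emph{hits} $\T$ if it meets every member of $\T$. A set $B$ of unordered pairs from $U$ \emph{hits} $\T$ if every member of $\T$ contains a pair from $B$. Two instances are relevant here.
\begin{itemize}
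\item {\bf Independent Set}\\
Ground Set: The vertices of a graph $B$.\\
Subsets: All sets of $k$ vertices.\\
The edges of $B$ hit this collection exactly when $B$ has no independent set of size $k$.

\item {\bf Copies of a Pattern}\\
Ground Set: The vertices of a graph $G$.\\
Subsets: The vertex sets of the subgraphs of $G$ isomorphic to $H$.\\
We denote this collection by $\T_H(G)$. A set $S$ of vertices hits it exactly when $G-S$ has no copy of $H$.
\end{itemize}

\noindent {\bf Organization.} Section 1.2 contains the precise statements and their relation to earlier work. Section 2 describes the comparison between pairs and elements, and the oracle for trees. We combine the two in Section 3 to prove the conjecture. Section 4 applies the comparison to general graphs of bounded degree. The matching upper bounds and the proofs of the lemmas are collected in Section 5.

\subsection{Results for Induced Subgraph Problems}

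In $G_{n,p}$, each pair of the $n$ vertices is an edge with probability $p\in(0,1)$, independently. An event holds with high probability if its probability tends to $1$ as $n\to\infty$. We call a graph \emph{$(k,\Delta)$-universal} if every forest with at most $k$ vertices and maximum degree at most $\Delta$ is an induced subgraph of it. Our main result is the following strong form of the conjecture.

\begin{theorem}\label{theorem:main}
For every $0<\eps<1$ there is a constant $C$ such that, if $C/n\le p\le 0.99$, then with high probability $G_{n,p}$ contains an induced copy of every forest with at most $(2-\eps)\log_q(np)$ vertices and maximum degree at most $(np)^{\eps/3}$.
\end{theorem}

The constant $2$ is optimal, since with high probability there is no induced forest on $(2+\eps)\log_q(np)$ vertices (see \cite{dgk}). The conjecture was known for constant $p$ by work of Ruci\'nski \cite{rucinski}, and for $p>n^{-1/2}\ln^{10/9}n$ by work of Dragani\'c \cite{draganic}. For smaller $p$, the optimal constant had been reached for matchings \cite{cdks}, and by Dragani\'c, Glock and Krivelevich \cite{dgk} for paths and for disjoint copies of a fixed tree. For general trees and $p=d/n$, the best previous result that we know of is due to Gir\~ao and Hurley \cite{girao-hurley}. For $d>2^{20\Delta}$, they find all trees of maximum degree $\Delta$ on $\Omega(n/(d\ln^2 d))$ vertices. Theorem \ref{theorem:main} gains a factor of order $\ln^3 d$ in the size of the trees and needs $d$ to be only polynomial in $\Delta$.

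Theorem \ref{theorem:main} follows from an explicit criterion. For an integer $k\ge1$, define
\[
\rho=(1-p)^{(k-1)/2},\qquad M=\rho n .
\]

\begin{theorem}\label{theorem:sufficient}
Let $k\ge1$ and $\Delta\ge 2$ be integers. If $M\ge 720(k+\Delta/p)$, then $G_{n,p}$ is $(k,\Delta)$-universal with probability at least $1-e^{-M/10}$.
\end{theorem}

A first moment calculation shows that only the constant in this criterion can be improved.

\begin{theorem}\label{theorem:necessary}
Let $2\le\Delta\le k$ be integers and $1/k\le p\le 0.99$. If $M\le 10^{-5}(k+\Delta/p)$, then $G_{n,p}$ is $(k,\Delta)$-universal with probability at most $2^{-k}$.
\end{theorem}

Dragani\'c \cite[Question 2]{draganic} asked what happens when the degrees are unbounded. Solving the two criteria for $k$ gives the answer for the class of forests of maximum degree $\Delta$.

\begin{theorem}\label{theorem:window}
There is an absolute constant $C$ with the following property. Let $p\le0.99$, let $\Delta=\Delta(n)$ be an integer, and put
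\[
\kappa=2\log_q\frac{np}{\Delta+\ln(np)} .
\]
If $2\le\Delta\le\min\{np/C,\kappa\}$, then with high probability the largest $k$ for which $G_{n,p}$ is $(k,\Delta)$-universal satisfies $|k-\kappa|\le 30/p$.
\end{theorem}

For fixed $\Delta$ this is $2\log_q(np)-2\log_q\ln(np)+O(1/p)$. The second-order term improves on the term $-3\log_q\ln(np)$ obtained in \cite{draganic} for a single tree in the dense range. Particular trees can be somewhat larger; for paths in that range, see Dutta and Subramanian \cite{dutta}.

All our existence results rest on the following inequality, which places no condition on $H$ or $p$.

\begin{theorem}\label{theorem:comparison}
Let $H$ be a graph on $k$ vertices and let $G=G_{n,p}$. Let $S$ contain each vertex with probability $1-\rho$, independently of the other vertices and of $G$. Then
\[
\prob{G\text{ has no induced copy of }H}\le\prob{G-S\text{ has no copy of }H}.
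\]
\end{theorem}

Thus results on ordinary subgraphs of a random graph with about $M$ vertices give results on induced subgraphs of $G_{n,p}$, with the same $p$. We illustrate this with patterns that may contain cycles. Write $v(J)$ and $e(J)$ for the numbers of vertices and edges of a graph $J$. We call $H$ \emph{$\gamma$-sparse} if $e(J)+1\le\gamma\, v(J)$ for every connected subgraph $J$ of $H$.

\begin{theorem}\label{theorem:bounded}
Fix an integer $\Delta\ge2$ and reals $\gamma\ge1$ and $0<\eps<1$. Suppose that $p\le0.99$ and $np^\gamma\ge n^\eps$.
\begin{enumerate}
\item Any given $\gamma$-sparse graph with maximum degree at most $\Delta$ and at most $(2-\eps)\log_q(np^\gamma)$ vertices is an induced subgraph of $G_{n,p}$ with high probability.
\item For $\gamma=\Delta/2+1/(\Delta+1)$, every graph of maximum degree at most $\Delta$ is $\gamma$-sparse. For this $\gamma$, with high probability no disjoint union of copies of $K_{\Delta+1}$ on at least $(2+\eps)\log_q(np^\gamma)$ vertices is an induced subgraph of $G_{n,p}$.
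\end{enumerate}
\end{theorem}

The related problem of using a random graph as a small induced-universal graph for bounded-degree graphs is studied in the recent preprint \cite{universal}.

\section{The Comparison and the Oracle}

We first reduce Theorem \ref{theorem:comparison} to two lemmas about hitting sets. We then describe the oracle that is used when the pattern is a tree.

\subsection{A Generic Comparison}

An edge of $G$ plays two roles: some placements of $H$ need it, and others are spoiled by it. The first lemma says that handing the second role to an independent random graph can only make failure more likely. Its proof changes one pair at a time, in the manner of McDiarmid's clutter percolation argument \cite{mcdiarmid}.

\begin{lemma}\label{lemma:decouple}
Let $G$ and $B$ be independent copies of $G_{n,p}$ on the same vertex set. For every graph $H$,
\[
\prob{G\text{ has no induced copy of }H}\le\prob{\text{the edges of }B\text{ hit }\T_H(G)}.
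\]
\end{lemma}

The second lemma is the heart of the paper. It holds for every uniform hitting set instance, so nothing needs to be known about how the copies of $H$ overlap.

\begin{lemma}\label{lemma:pairs}
Let $\T$ be a collection of $k$-element subsets of a finite set $U$. Let $B$ contain each pair from $U$ independently with probability $p$, and let $S$ contain each element of $U$ independently with probability $1-\rho$. Then
\[
\prob{B\text{ hits }\T}\le\prob{S\text{ hits }\T}.
\]
\end{lemma}

The value of $\rho$ is such that a single $k$-set escapes $B$ and $S$ with the same probability $(1-p)^{\binom k2}$, so it cannot be increased. In the proof we move continuously from $S$ to $B$ and compare the number of pivotal pairs with the number of pivotal elements. Comparisons of pivotal counts in a two-parameter model are a standard tool in percolation; see Aizenman and Grimmett \cite{aizenman-grimmett}, and Chayes and Schonmann \cite{chayes-schonmann} for an interpolation between sites and bonds. Both lemmas are proved in Section 5.2.

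\begin{proof}[Proof of Theorem \ref{theorem:comparison}]
Let $B$ be as in Lemma \ref{lemma:decouple}. Once $G$ is fixed, $\T_H(G)$ is a fixed collection of $k$-sets, and $B$ and $S$ have the distributions required by Lemma \ref{lemma:pairs}. Applying that lemma and averaging over $G$ gives
\[
\prob{\text{the edges of }B\text{ hit }\T_H(G)}\le\prob{S\text{ hits }\T_H(G)}=\prob{G-S\text{ has no copy of }H}.
\]
Lemma \ref{lemma:decouple} completes the proof.
\end{proof}

\noindent {\bf Remark 1}. For the Independent Set instance, Lemma \ref{lemma:pairs} says that $G_{n,p}$ has an independent set of size $k$ with probability at least $\prob{\mathrm{Bin}(n,\rho)\ge k}$. This recovers Frieze's lower bound \cite{frieze} up to an additive $O(1/p)$, without a second moment calculation.

\subsection{Algorithm Grow-Tree}

Let $T$ be a tree with $k$ vertices and maximum degree at most $\Delta$. Given a proposed hitting set $S$ for $\T_T(G)$, the oracle looks for a copy of $T$ in $G-S$. It uses the embedding method of Friedman and Pippenger \cite{friedman-pippenger}, as refined by Haxell \cite{haxell}. These methods were applied to random graphs in \cite{aks,bcps}. We claim no novelty for this step, and include the details because we need linear dependence on $\Delta$ together with an exponentially small failure probability.

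For a graph $J$ and $X\subseteq V(J)$, let $\Gamma_J(X)$ be the set of vertices with a neighbor in $X$; this set may intersect $X$. For a subtree $Q$ of $J$, define the \emph{surplus} of $X$ by
\[
s_Q(X)=|\Gamma_J(X)\setminus V(Q)|-\sum_{x\in X}\big(\Delta-\deg_Q(x)\big),
\]
where $\deg_Q(x)=0$ for $x\notin V(Q)$. The surplus compares the unused neighbors of $X$ with the number that $X$ may still need. Given a parameter $m$, we call $X$ \emph{tight} if $|X|\le m$ and $s_Q(X)=0$.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\noindent {\bf Algorithm Grow-Tree$(G,S,T)$}
\begin{enumerate}
\item Let $G'=G-S$, $N=v(G')$ and $m=\lfloor N/(20\Delta)\rfloor$.
\item Let $D\subseteq V(G')$ be a largest set with $|D|\le 2m$ and $|\Gamma_{G'}(D)\setminus D|\le2\Delta|D|$. Put $J=G'-D$.
\item Choose a root of $T$ and map it to any vertex of $J$. Let $Q$ consist of this vertex.
\item For each further vertex $y$ of $T$, in breadth-first order:
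\begin{enumerate}
\item Let $v$ be the image of the parent of $y$. Let $Z$ be the union of all tight sets that do not contain $v$.
\item Choose a neighbor $w$ of $v$ in $J$ outside $V(Q)\cup\Gamma_J(Z)$. Map $y$ to $w$, and add $w$ and the edge $vw$ to $Q$.
\end{enumerate}
\item Return $Q$.
\end{enumerate}
\end{minipage}}
\end{center}

The algorithm fails if one of its choices cannot be made. Otherwise it returns a copy of $T$ that $S$ does not hit.

\medskip
\noindent {\bf Remark 2}. In contrast to \cite{ckmv}, we use the oracle only to prove existence, and its running time plays no role. Our proof does not give an efficient way to find the induced copies. Already for induced matchings, online algorithms and, in the sparse case, low-degree algorithms stop at half the optimal size \cite{dhawan}.

\section{Induced Forests in Random Graphs}

In this section we prove Theorems \ref{theorem:main}, \ref{theorem:sufficient} and \ref{theorem:window}. By Theorem \ref{theorem:comparison}, the task is to show that Grow-Tree almost never fails on a random set $S$.

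\subsection{Large Neighborhoods}

Fix $\Delta\ge2$. We call a graph $G'$ on $N\ge20\Delta$ vertices \emph{expanding} if $|\Gamma_{G'}(X)|\ge0.7N$ for every set $X$ of $\lfloor N/(20\Delta)\rfloor$ vertices. The next two lemmas, proved in Section 5.3, say that this property suffices for the oracle and that it is very likely.

\begin{lemma}\label{lemma:oracle}
Let $T$ be a tree with $k$ vertices and maximum degree at most $\Delta$. If $G-S$ is expanding and has at least $2k$ vertices, then Grow-Tree$(G,S,T)$ does not fail.
\end{lemma}

\begin{lemma}\label{lemma:expanding}
If $N\ge360\Delta/p$, then $G_{N,p}$ is expanding with probability at least $1-e^{-N}$.
\end{lemma}

\subsection{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{theorem:sufficient}]
Since isolated vertices can be added to a smaller forest, it is enough to consider forests with exactly $k$ vertices. Fix such a forest $F$ of maximum degree at most $\Delta$. Every component of $F$ has a vertex of degree at most $1$. By repeatedly joining two components at such vertices, we extend $F$ to a tree $T$ on the same vertices, still of maximum degree at most $\Delta$.

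Let $G$ and $S$ be as in Theorem \ref{theorem:comparison}. The number $N$ of vertices outside $S$ is binomial with mean $M$, so $\prob{N<M/2}\le e^{-M/8}$ by the Chernoff bound. Condition on a set $S$ for which $N\ge M/2\ge360(k+\Delta/p)$. Then $G-S$ is distributed as $G_{N,p}$. By Lemmas \ref{lemma:oracle} and \ref{lemma:expanding}, it contains $T$, and hence $F$, with probability at least $1-e^{-M/2}$. Theorem \ref{theorem:comparison}, applied to $H=F$, gives
\[
\prob{G\text{ has no induced copy of }F}\le e^{-M/8}+e^{-M/2}\le2e^{-M/8}.
\]

Every forest on $k$ vertices is obtained by deleting the root from a rooted plane tree on $k+1$ vertices. Hence there are at most $\frac1{k+1}\binom{2k}k\le4^k/2$ such forests up to isomorphism. As $k\le M/720$, the probability that one of the required forests is missing is at most $4^ke^{-M/8}\le e^{-M/10}$.
\end{proof}

From now on we write $d=np$. For $p\le0.99$ we have $q\le100$ and
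\begin{equation}\label{eq:logq}
p\le\ln q\le5p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $k=\lfloor(2-\eps)\log_qd\rfloor$ and $\Delta=\lfloor d^{\eps/3}\rfloor$. If $C$ is large in terms of $\eps$, then $k\ge1$, $\Delta\ge2$ and
\[
M\ge nd^{-1+\eps/2}=\frac{d^{\eps/2}}p\ge\frac{720(2\ln d+d^{\eps/3})}p\ge720\left(k+\frac\Delta p\right).
\]
Since $d\le n$, we also have $M\ge n^{\eps/2}$. By Theorem \ref{theorem:sufficient}, $G_{n,p}$ is $(k,\Delta)$-universal with probability at least $1-\exp(-n^{\eps/2}/10)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:window}]
The hypothesis gives $d\ge2C$ and $\Delta\le d/C$. For large $C$ we therefore have $d/(\Delta+\ln d)\ge1440$ and $d/(2\ln d)\ge\sqrt d$. Since $(\ln x)/x$ decreases for $x\ge e$, we also have $(\ln d)/p\ge\ln n$.

For the lower bound, let $k=\lfloor\kappa-2\log_q1440\rfloor+1\ge1$. By \eqref{eq:logq}, $\kappa-15/p\le k\le\kappa\le2(\ln d)/p$. Thus
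\[
M\ge\frac{1440(\Delta+\ln d)}p\ge720\left(k+\frac\Delta p\right),
\]
and $M\ge\ln n$. Theorem \ref{theorem:sufficient} shows that $G_{n,p}$ is $(k,\Delta)$-universal with high probability.

For the upper bound, let $k=\lceil\kappa+2\log_q(5\cdot10^5)\rceil+1$. By \eqref{eq:logq}, $1/p\le k\le\kappa+30/p$. Moreover $k\ge\kappa\ge\Delta$, and
\[
M\le\frac{\Delta+\ln d}{5\cdot10^5\,p}.
\]
If $\Delta<\ln d$, then $k\ge\kappa\ge\log_qd\ge(\ln d)/(5p)\ge(\ln n)/5$. If $\Delta\ge\ln d$, then $k^2\ge\Delta/p\ge\ln n$. In both cases $k\to\infty$ and $(\Delta+\ln d)/p\le5(k+\Delta/p)$. By Theorem \ref{theorem:necessary}, with high probability $G_{n,p}$ is not $(k,\Delta)$-universal.
\end{proof}

\section{Induced Graphs of Bounded Degree}

We prove the first part of Theorem \ref{theorem:bounded} here; the second part is proved in Section 5.1. The comparison is used exactly as before. In place of Grow-Tree we use the following lemma on ordinary subgraphs, which we derive in Section 5.4 from the theorem of Frankston, Kahn, Narayanan and Park \cite{fknp}.

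\begin{lemma}\label{lemma:ordinary}
There is an absolute constant $K$ with the following property. Let $\gamma\ge1$ and $\Delta\ge2$, and let $H$ be a $\gamma$-sparse graph with $k$ vertices and maximum degree at most $\Delta$. If
\[
L\ge\max\{1,\ kp,\ K\ln(\Delta k)\}\qquad\text{and}\qquad N\ge e\Delta(L/p)^\gamma,
\]
then $G_{N,p}$ contains a copy of $H$ with probability at least $1/2$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theorem:bounded}, part 1]
Let $H$ be the given graph and $k=v(H)$. The bound on $k$ gives
\[
M\ge n(np^\gamma)^{-1+\eps/2}=p^{-\gamma}(np^\gamma)^{\eps/2}\ge p^{-\gamma}n^{\eps^2/2}.
\]
We have $kp\le2\ln n$ and $1/p\le n$, so $L=\ln^2n$ satisfies the hypothesis of Lemma \ref{lemma:ordinary} for large $n$. Put $N=\lceil e\Delta(L/p)^\gamma\rceil$ and $r=\lfloor M/(2N)\rfloor$. Then $r\to\infty$.

Let $G$ and $S$ be as in Theorem \ref{theorem:comparison}. With probability at least $1-e^{-M/8}$, at least $M/2$ vertices lie outside $S$. Condition on such an $S$, and choose $r$ disjoint sets of $N$ vertices outside it. The subgraphs of $G$ on these sets are independent copies of $G_{N,p}$, and each contains $H$ with probability at least $1/2$. By Theorem \ref{theorem:comparison}, the probability that $G$ has no induced copy of $H$ is at most $e^{-M/8}+2^{-r}=o(1)$.
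\end{proof}

\section{Proofs}

\subsection{Upper Bounds for Induced Subgraphs}

Both upper bounds are first moment calculations. They use the identity $n^k(1-p)^{\binom k2}=M^k$.

\begin{proof}[Proof of Theorem \ref{theorem:necessary}]
Write $c=10^{-5}$. Suppose first that $k\ge\Delta/p$, so that $M\le2ck$. A $(k,\Delta)$-universal graph has an independent set of size $k$. The expected number of these in $G_{n,p}$ is
\[
\binom nk(1-p)^{\binom k2}\le\left(\frac{eM}k\right)^k\le(2ec)^k\le2^{-k}.
\]

Now suppose that $k<\Delta/p$, so that $M\le2c\Delta/p$. Let $s=\lceil k/\Delta\rceil\le2k/\Delta$. There is a forest on $k$ vertices that consists of $s$ stars, each with between $1$ and $\Delta$ vertices. A placement of this forest is determined by its vertex set, the $s$ centers, and the center attached to each other vertex. Since $q\le100$, the expected number of induced copies is at most
\[
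\binom nk\binom ks s^{k-s}p^{k-s}(1-p)^{\binom k2-(k-s)}\le\left(\frac{200eM}k\right)^k(sp)^k(sp)^{-s}.
\]
For every $x>0$ we have $x^{-x}\le e$. Taking $x=sp$ gives $(sp)^{-s}\le e^{1/p}\le e^k$. The expectation is therefore at most
\[
\left(\frac{400e^2Mp}\Delta\right)^k\le(800e^2c)^k\le2^{-k}.
\]
In both cases the theorem follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:bounded}, part 2]
Let $J$ be a graph with $v$ vertices and maximum degree at most $\Delta$. If $v\ge\Delta+1$, then $e(J)+1\le\Delta v/2+v/(\Delta+1)=\gamma v$. If $2\le v\le\Delta$, then $e(J)+1\le\binom v2+v/2\le\Delta v/2\le\gamma v$. If $v=1$, then $e(J)+1=1\le\gamma$. This proves the first assertion.

Let $k=(\Delta+1)s$ be the smallest multiple of $\Delta+1$ that is at least $(2+\eps)\log_q(np^\gamma)$. It suffices to exclude an induced union of exactly $s$ cliques. By \eqref{eq:logq}, $k\ge2\eps(\ln n)/(5p)$, so $s\ge1/p$ for large $n$. Using $s!\ge(s/e)^s$, we bound the expected number of induced copies by
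\[
\frac{n^k}{s!}\,p^{k\Delta/2}(1-p)^{\binom k2-k\Delta/2}\le\left(M(100p)^{\Delta/2}(ep)^{1/(\Delta+1)}\right)^k\le\left(e\,10^\Delta Mp^\gamma\right)^k.
\]
This tends to $0$, because $Mp^\gamma\le10(np^\gamma)^{-\eps/2}\le10n^{-\eps^2/2}$.
\end{proof}

\subsection{The Generic Comparison}

\begin{proof}[Proof of Lemma \ref{lemma:decouple}]
List the pairs of vertices as $e_1,\ldots,e_h$, where $h=\binom n2$. For $0\le i\le h$, call an injection $\sigma:V(H)\to V(G)$ \emph{$i$-valid} if it meets the following requirements:
\begin{itemize}
\item if $e_j$ is the image of an edge of $H$, then $e_j$ is an edge of $G$;
\item if $e_j$ is the image of a non-edge of $H$ and $j\le i$, then $e_j$ is not an edge of $B$;
\item if $e_j$ is the image of a non-edge of $H$ and $j>i$, then $e_j$ is not an edge of $G$.
\end{itemize}
Let $A_i$ be the event that an $i$-valid injection exists. Then $A_0$ is the event that $G$ has an induced copy of $H$. If the edges of $B$ do not hit $\T_H(G)$, then $A_h$ holds. It therefore suffices to prove that $\prob{A_{i-1}}\ge\prob{A_i}$ for $1\le i\le h$.

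Condition on the states of all pairs other than $e_i$, in both $G$ and $B$. At these pairs the requirements for $(i-1)$-validity and for $i$-validity coincide. Call $\sigma$ a \emph{candidate} if it meets them. If there is no candidate, then both events fail. If the image of some candidate does not contain $e_i$, then both events hold. Otherwise every candidate maps an edge or a non-edge of $H$ to $e_i$, and there are three cases.
\begin{enumerate}
\item All candidates map an edge to $e_i$. Then both events have conditional probability $p$.
\item All candidates map a non-edge to $e_i$. Then both have conditional probability $1-p$.
\item Candidates of both kinds exist. Then $A_{i-1}$ holds whether or not $e_i$ is an edge of $G$, so it has conditional probability $1$.
\end{enumerate}
In every case $A_{i-1}$ is conditionally at least as likely as $A_i$. Averaging over the conditioning proves the lemma.
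\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:pairs}]
By an \emph{item} we mean a subset of $U$ of size one or two. Declare each item $x$ \emph{open} with probability $a_x$ and \emph{closed} otherwise, independently. A member of $\T$ \emph{survives} if all the items contained in it are open. Let $f$ be the probability that some member survives; it is a multilinear polynomial in the $a_x$. Let $I$ be the intersection of all surviving members, with $I=\emptyset$ if there are none. Then $0\le|I|\le k$.

Call $x$ \emph{pivotal} if, given the states of the other items, some member survives when $x$ is open and none survives when $x$ is closed. Opening an item never destroys a survivor, so multilinearity gives the Margulis--Russo formula $\partial f/\partial a_x=\prob{x\text{ is pivotal}}$. Whether $x$ is pivotal is independent of the state of $x$. Moreover, $x$ is open and pivotal exactly when there is a survivor and every survivor contains $x$, that is, when $x\subseteq I$. Hence
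\begin{equation}\label{eq:pivotal}
a_x\frac{\partial f}{\partial a_x}=\prob{x\subseteq I}.
\end{equation}

For $0\le t\le1$, set $a_x=\rho^{1-t}$ if $|x|=1$ and $a_x=(1-p)^t$ if $|x|=2$. Write $f(t)$ for the resulting probability. We have $da_x/dt=\frac{k-1}2(\ln q)\,a_x$ for singletons and $da_x/dt=-(\ln q)\,a_x$ for pairs. By the chain rule and \eqref{eq:pivotal},
\begin{align*}
f'(t)&=(\ln q)\left(\frac{k-1}2\sum_{|x|=1}\prob{x\subseteq I}-\sum_{|x|=2}\prob{x\subseteq I}\right)\\
&=(\ln q)\,\E\left[\frac{k-1}2|I|-\binom{|I|}2\right]
=\frac{\ln q}2\,\E\big[\,|I|\,(k-|I|)\,\big]\ \ge\ 0 .
\end{align*}
At $t=0$, all pairs are open and the closed singletons are distributed as $S$. At $t=1$, all singletons are open and the closed pairs are distributed as $B$. Therefore
\[
\prob{B\text{ hits }\T}=1-f(1)\le1-f(0)=\prob{S\text{ hits }\T}.\qedhere
\]
\end{proof}

\subsection{Induced Forests in Random Graphs}

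\begin{proof}[Proof of Lemma \ref{lemma:oracle}]
We use the notation of the algorithm. Note that $m\ge1$, $\Delta m\le N/20$ and $k\le N/2$.

\medskip\noindent 1. We first show that $J$ has good expansion. The set $D$ exists because the empty set satisfies the conditions of Step 2. If $|D|\ge m$, then
\[
0.7N\le|\Gamma_{G'}(D)|\le(2\Delta+1)\cdot2m\le5\Delta m\le N/4,
\]
which is impossible. So $|D|<m$, and in particular $J$ has a vertex. We claim that for $X\subseteq V(J)$,
\begin{align}
|\Gamma_J(X)|&>2\Delta|X|&&\text{if }1\le|X|\le m,\label{eq:small}\\
|\Gamma_J(X)|&\ge\Delta|X|+k&&\text{if }m\le|X|\le2m.\label{eq:large}
\end{align}
Every vertex of $\Gamma_{G'}(D\cup X)\setminus(D\cup X)$ lies in $\Gamma_{G'}(D)\setminus D$ or in $\Gamma_J(X)$. If \eqref{eq:small} failed, then $D\cup X$ would therefore satisfy the conditions of Step 2, contradicting the choice of $D$. For \eqref{eq:large}, we have $|\Gamma_J(X)|\ge0.7N-|D|\ge0.6N\ge2\Delta m+k$.

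\medskip\noindent 2. Call $Q$ \emph{good} if $s_Q(X)\ge0$ for all $X\subseteq V(J)$ with $|X|\le m$. By \eqref{eq:small}, the one-vertex tree of Step 3 is good. Suppose that $Q$ is good at the start of an iteration of Step 4. We show that a vertex $w$ is available.

At this point $v(Q)<k$, so \eqref{eq:large} gives $s_Q(X)\ge1$ whenever $m\le|X|\le2m$. In particular, tight sets have fewer than $m$ vertices. The function $s_Q$ is submodular, since it is a coverage function minus an additive function. For tight sets $X$ and $Y$ we thus have
\[
s_Q(X\cup Y)\le s_Q(X)+s_Q(Y)-s_Q(X\cap Y)\le0 .
\]
As $|X\cup Y|\le2m$, this forces $|X\cup Y|<m$, and then $X\cup Y$ is tight because $Q$ is good. The empty set is also tight. It follows that $Z$ is tight and $|Z\cup\{v\}|\le m$. Since $v\notin Z$,
\[
0\le s_Q(Z\cup\{v\})-s_Q(Z)=\big|\Gamma_J(\{v\})\setminus(V(Q)\cup\Gamma_J(Z))\big|-\big(\Delta-\deg_Q(v)\big).
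\]
The edge from $y$ to its parent has not yet been embedded, so $\deg_Q(v)<\Delta$. Hence Step 4(b) can be carried out.

\medskip\noindent 3. Finally, let $Q'$ be the tree obtained by adding $vw$. For every $X\subseteq V(J)$,
\[
s_{Q'}(X)=s_Q(X)-\mathbf 1[w\in\Gamma_J(X)]+\mathbf 1[v\in X]+\mathbf 1[w\in X].
\]
For $|X|\le m$, this can be negative only if $X$ is tight for $Q$, $v\notin X$ and $w\in\Gamma_J(X)$. But then $X\subseteq Z$ and $w\in\Gamma_J(Z)$, contrary to the choice of $w$. So $Q'$ is good, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:expanding}]
Let $m=\lfloor N/(20\Delta)\rfloor$. Then $N/(40\Delta)\le m\le N/40$, and so $pm\ge9$. Suppose that a set $X$ of $m$ vertices has $|\Gamma(X)|<0.7N$. The set $Y$ of vertices outside $X\cup\Gamma(X)$ then has size at least $0.3N-m\ge N/4$, and no edge joins $X$ to $Y$. There are at most $3^N$ ordered pairs of disjoint sets. The probability that such $X$ and $Y$ exist is therefore at most
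\[
3^N(1-p)^{mN/4}\le3^Ne^{-9N/4}\le e^{-N}.\qedhere
\]
\end{proof}

\subsection{Induced Graphs of Bounded Degree}

We use the main theorem of \cite{fknp} in its form for spread measures.

\begin{theorem}\cite{fknp}\label{theorem:spread}
There is an absolute constant $K$ such that the following holds. Let $\ell\ge2$, and let $Y$ be a random subset of a finite set $\Omega$ with $|Y|\le\ell$ always. Suppose that $\prob{A\subseteq Y}\le\theta^{|A|}$ for all $A\subseteq\Omega$, and that $K\theta\ln\ell\le p\le1$. If each element of $\Omega$ is selected independently with probability $p$, then with probability at least $1/2$ the selected set contains a set from the support of $Y$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lemma:ordinary}]
Let $K$ be as in Theorem \ref{theorem:spread} and put $\theta=p/L\le1$. The hypotheses give $k\le1/\theta\le N$ and $e\Delta/N\le\theta^\gamma$. Let $\Omega$ be the set of pairs of $N$ vertices, and let $Y$ be the image of the edge set of $H$ under a uniformly random injection of $V(H)$ into these vertices.

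Consider a non-empty $A\subseteq\Omega$ with $\prob{A\subseteq Y}>0$, viewed as a graph without isolated vertices. Let its components have $v_1,\ldots,v_c$ vertices and $b_1,\ldots,b_c$ edges, and put $v=\sum_iv_i$. Each component is isomorphic to a subgraph of $H$, so $b_i+1\le\gamma v_i$. By following a spanning tree, we see that the $i$-th component has at most $k\Delta^{v_i-1}$ embeddings into $H$.

If $A\subseteq Y$, then the random injection inverts some embedding of $A$ into $H$. For a given embedding, this has probability $1/\big(N(N-1)\cdots(N-v+1)\big)\le(e/N)^v$. Hence
\[
\prob{A\subseteq Y}\le\prod_{i=1}^ck\left(\frac{e\Delta}N\right)^{v_i}\le\prod_{i=1}^c\theta^{\gamma v_i-1}\le\prod_{i=1}^c\theta^{b_i}=\theta^{|A|}.
\]
With $\ell=\Delta k$ we have $|Y|\le\ell$ and $K\theta\ln\ell\le\theta L=p$. Theorem \ref{theorem:spread} now gives the result.
\end{proof}

\section{Conclusion}

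Viewing the copies of a pattern as a hitting set instance reduces induced containment in $G_{n,p}$ to ordinary containment in a random graph on about $n(1-p)^{(k-1)/2}$ vertices. For the class of forests of a given maximum degree, this reduction loses only a constant factor in $n$, and it proves the conjecture on induced trees. For a single tree of bounded degree, a gap of order $(\ln\ln np)/p$ remains between Theorem \ref{theorem:window} and the first moment bound. Theorem \ref{theorem:comparison} cannot close it, since it needs at least $k$ vertices to remain outside $S$. Determining this second-order term for a given tree, even for a path when $np$ is a large constant, is a natural next question.

\begin{thebibliography}{CKMV11}

\bibitem[AG91]{aizenman-grimmett}
M.~Aizenman and G.~Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Statist. Phys. \textbf{63} (1991), 817--835.

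\bibitem[AKS07]{aks}
N.~Alon, M.~Krivelevich, and B.~Sudakov, \emph{Embedding nearly-spanning bounded degree trees}, Combinatorica \textbf{27} (2007), 629--644.

\bibitem[BCPS10]{bcps}
J.~Balogh, B.~Csaba, M.~Pei, and W.~Samotij, \emph{Large bounded degree trees in expanding graphs}, Electron. J. Combin. \textbf{17} (2010), R6.

\bibitem[CDKS21]{cdks}
O.~Cooley, N.~Dragani\'c, M.~Kang, and B.~Sudakov, \emph{Large induced matchings in random graphs}, SIAM J. Discrete Math. \textbf{35} (2021), 267--280.

\bibitem[CKMV11]{ckmv}
K.~Chandrasekaran, R.~Karp, E.~Moreno-Centeno, and S.~Vempala, \emph{Algorithms for implicit hitting set problems}, Proc. SODA 2011; arXiv:1102.1472.

\bibitem[CS00]{chayes-schonmann}
L.~Chayes and R.~H. Schonmann, \emph{Mixed percolation as a bridge between site and bond percolation}, Ann. Appl. Probab. \textbf{10} (2000), 1182--1196.

\bibitem[DGK22]{dgk}
N.~Dragani\'c, S.~Glock, and M.~Krivelevich, \emph{The largest hole in sparse random graphs}, Random Structures Algorithms \textbf{61} (2022), 666--677.

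\bibitem[DKM+26]{dhawan}
A.~Dhawan, E.~C. K{\i}z{\i}lda\u{g}, N.~Maitra, C.~Mao, and T.~L.~H. Wee, \emph{Half-optimal induced matchings in random graphs: online and low-degree algorithms}, arXiv:2610.40369, 2026.

\bibitem[Dra20]{draganic}
N.~Dragani\'c, \emph{Large induced trees in dense random graphs}, arXiv:2004.02800, 2020.

\bibitem[DS18]{dutta}
K.~Dutta and C.~R. Subramanian, \emph{On induced paths, holes and trees in random graphs}, Proc. ANALCO 2018.

\bibitem[EP83]{erdos-palka}
P.~Erd\H{o}s and Z.~Palka, \emph{Trees in random graphs}, Discrete Math. \textbf{46} (1983), 145--150.

\bibitem[FdlV96]{delavega}
W.~Fernandez de~la Vega, \emph{The largest induced tree in a sparse random graph}, Random Structures Algorithms \textbf{9} (1996), 93--97.

\bibitem[FKNP21]{fknp}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021), 475--495.

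\bibitem[FP87]{friedman-pippenger}
J.~Friedman and N.~Pippenger, \emph{Expanding graphs contain all small trees}, Combinatorica \textbf{7} (1987), 71--76.

\bibitem[Fri90]{frieze}
A.~M. Frieze, \emph{On the independence number of random graphs}, Discrete Math. \textbf{81} (1990), 171--175.

\bibitem[GH24]{girao-hurley}
A.~Gir\~ao and E.~Hurley, \emph{Embedding induced trees in sparse expanding graphs}, arXiv:2406.04260, 2024.

\bibitem[Hax01]{haxell}
P.~E. Haxell, \emph{Tree embeddings}, J. Graph Theory \textbf{36} (2001), 121--130.

\bibitem[McD80]{mcdiarmid}
C.~McDiarmid, \emph{Clutter percolation and random graphs}, Math. Programming Stud. \textbf{13} (1980), 17--25.

\bibitem[Pre26]{universal}
\emph{Erd\H{o}s--R\'enyi random graphs are near-optimal induced-universal graphs for bounded-degree graphs}, preprint, arXiv:2612.16638, 2026.

\bibitem[Ruc87]{rucinski}
A.~Ruci\'nski, \emph{Induced subgraphs in a random graph}, Ann. Discrete Math. \textbf{33} (1987), 275--296.

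\end{thebibliography}
\end{document}
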